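\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{theorem}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
{\theorembodyfont{\rmfamily}
\newtheorem{remark}{Remark}[section]
}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill \rule{0.5em}{0.5em}\par\medskip}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{On the data that determine the Fermi and astrometric relative velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bol\'os proved that, once the metric is given, the Fermi and astrometric relative velocities are determined by pointwise data of the observer and the test particle, and he asked for intrinsic expressions. We write down such expressions, and then show that in a four-dimensional Einstein spacetime the metric need not be given. The astrometric velocities that test particles can have at an observed event fill a paraboloid. We prove that the cosmological constant and the axes of these paraboloids on a single past light cone determine the metric on the cone and the astrometric velocity of every test particle as a function of its spectroscopic velocity. Similarly, the possible Fermi velocities fill ellipsoids, and the ellipsoids at one instant determine the Cauchy data of the spacetime. We also find all the observers for which Fermi rest and kinematic rest coincide. No symmetry, analyticity or smallness is assumed.
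\end{abstract}

\section{Introduction}

General relativity does not single out a velocity for a test particle that is far from the observer, a difficulty that also arises in the astronomical definition of radial velocity \cite{Lind03}. Four coordinate-free notions were proposed by Bol\'os in \cite{Bolos07}. The \textit{kinematic} and \textit{spectroscopic} relative velocities use parallel transport, while the \textit{Fermi} and \textit{astrometric} ones are rates of change of a relative position. He later proved \cite[Proposition 3.3]{Bolos12} that, in a given spacetime, the last two are fixed by the 4-velocities, the acceleration of the observer and the relative position at the event of observation, and he posed the problem of finding intrinsic expressions for them.

That result takes the metric as known, and so does the related work. Fermi and optical coordinates can be differentiated by means of the world function \cite{Synge60,PPV11}, and the transversal part of the astrometric velocity was expressed through Jacobi fields in \cite{KK18,GKS19}. In the opposite direction, pairs of relative velocities give a metric coefficient for radial motion in Robertson-Walker spacetimes \cite{BK12,BHK12}. Without symmetry, the reconstruction of a dust spacetime in \cite{Ellis85} counts area distances and image distortions among its data. The Cauchy problem on a light cone likewise starts from the metric of the cone, its conformal class, its shear or the transversal tidal tensor \cite{CCM11,CP12}.

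Our purpose is to remove the metric from the hypotheses. We replace it by a two-component field, the \textit{astrometric drift}, which is read off from astrometric velocities alone. The main result, Proposition \ref{propmain}, says that in an Einstein spacetime the drift on one past light cone determines, for a given cosmological constant, the whole metric on that cone and every astrometric velocity measured at its vertex. In particular, area distances and distortions are consequences of the drift. To our knowledge this is new, and so are its spacelike counterpart (Proposition \ref{propfermi}) and the rigidity that follows from them. Matter is allowed if the relevant components of the Ricci tensor are known.

Section \ref{sec2} fixes the notation. In Section \ref{sec3} we give the intrinsic expressions requested in \cite{Bolos12} and define the drifts. Section \ref{sec4} contains the determination results, for spacelike simultaneity (Section \ref{sec4.1}) and lightlike simultaneity (Section \ref{sec4.2}). Section \ref{sec5} discusses the hypotheses and what remains open.

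\section{Definitions and notation}
\label{sec2}

Let $(\mathcal{M},g)$ be a smooth, time-oriented, four-dimensional spacetime of signature $(-,+,+,+)$, with $c=1$. We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R(X,Y,Z,W)=g(R(X,Y)Z,W)$ and $\Ric(Y,Z)=\tr (X\mapsto R(X,Y)Z)$. The spacetime is \textit{Einstein} if $\Ric=\Lambda g$ for a constant $\Lambda$; vacuum is the case $\Lambda=0$.

The observer $\beta$ and the test particle $\beta'$ are timelike curves with proper times $\tau,\tau'$ and 4-velocities $U,U'$. An overdot means $d/d\tau$. At the event of observation $p=\beta(\tau_0)$ we write $u=U_p$ and $a=(\nabla_UU)_p$, and $\pi$ is the orthogonal projection onto $u^\bot$.

\subsection{Geometrically defined relative velocities}

As in \cite{Bolos13}, we do not require a convex normal neighborhood. We suppose instead that a smooth vector field $W$ along $\beta$ has been chosen with $\exp W(\tau)=\beta'(\tau'(\tau))$, and that $w:=W_p\neq0$. Let $q=\exp_pw$ and $u'=U'_q$, let $\tau_{qp}$ be the parallel transport from $q$ to $p$ along $t\mapsto\exp_p(tw)$, and put
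\[
v:=\frac{\tau_{qp}u'}{-g(\tau_{qp}u',u)}-u .
\]
There are two cases.
\begin{itemize}
\item \textit{Spacelike simultaneity}: $W$ is orthogonal to $U$. Then $S:=W$ is the relative position, $v_{\mathrm{kin}}:=v$ and $v_{\mathrm{Fermi}}:=\pi(\nabla_US)_p$.
\item \textit{Lightlike simultaneity}: $W$ is lightlike and past-pointing, so that $W=S_{\mathrm{obs}}-\|S_{\mathrm{obs}}\|U$ with $S_{\mathrm{obs}}\perp U$. Then $S_{\mathrm{obs}}$ is the observed relative position, $v_{\mathrm{spec}}:=v$ and $v_{\mathrm{ast}}:=\pi(\nabla_US_{\mathrm{obs}})_p$.
\end{itemize}
The position at $p$, denoted by $s$ or $s_{\mathrm{obs}}$, is written as $rn$ with $r>0$ and $\|n\|=1$.

\subsection{Fermi and optical coordinates}

We identify the rest spaces of $\beta$ with $\mathbb{R}^3$ by Fermi-Walker transport. For $n\in S^2$ and $r\geq0$ let
\[
\Phi_\epsilon(\tau,r,n):=\exp_{\beta(\tau)}\big(r(n-\epsilon U)\big).
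\]
These are \textit{Fermi coordinates} if $\epsilon=0$ and \textit{optical coordinates} if $\epsilon=1$. Since the projected derivative is the Fermi-Walker derivative, a test particle with coordinates $(\tau,r(\tau),n(\tau))$ has Fermi or astrometric velocity
\begin{equation}
\label{eqvel}
\dot r\,n+r\omega,\qquad \omega:=\dot n\in T_nS^2 .
\end{equation}
We call $\omega$ its \textit{proper motion}.

We say that $\rho>0$ is an \textit{optical radius} at $p$ if $\Phi_1$ is defined and is a local diffeomorphism at the points of $\{\tau_0\}\times(0,\rho]\times S^2$. This means that the light rays arriving at $p$ have no point conjugate to $p$ up to affine distance $\rho$. It is a \textit{Fermi radius} if the same holds for $\Phi_0$ and the slice $\tau=\tau_0$, $r\leq\rho$ is spacelike. Small numbers have both properties. Injectivity is not needed, because we always work with the metric pulled back by $\Phi_\epsilon$.

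Let $\theta^A$, $A=1,2$, be coordinates on $S^2$. The vectors $\partial_\tau$ and $\partial_A$ are Jacobi fields along the radial geodesics, and at $r=0$
\begin{equation}
\label{eqinit}
\partial_\tau=u,\quad \nabla_r\partial_\tau=g(a,n)u-\epsilon a,\qquad
\partial_A=0,\quad \nabla_r\partial_A=\partial_An .
\end{equation}
Both initial derivatives are orthogonal to $\partial_r=n-\epsilon u$. Hence $g(\partial_\tau,\partial_r)=\epsilon$ and $g(\partial_A,\partial_r)=0$ for all $r$, and
\begin{equation}
\label{eqmetric}
g=-F\,d\tau^2+2\epsilon\,d\tau\,dr+(1-\epsilon)\,dr^2+\gamma_{AB}(d\theta^A-b^Ad\tau)(d\theta^B-b^Bd\tau).
\end{equation}
Here $F$ is a function, $b$ a vector field and $\gamma$ a Riemannian metric on $S^2$, all depending on $(\tau,r)$. Put $\gamma=r^2\sigma$. Taylor's formula for the Jacobi fields \eqref{eqinit} shows that $\sigma,b,F$ are smooth up to $r=0$, where $\sigma$ is the round metric and
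\begin{equation}
\label{eqvertex}
b=\epsilon\big(a-g(a,n)n\big),\qquad F=1,\qquad \partial_rF=2g(a,n).
\end{equation}
For $\epsilon=0$ we have $F>0$ and write $N=\sqrt F$. To compare two observers, possibly in different spacetimes, we identify their rest spaces by a linear isometry and mark the objects of the second one with a tilde.

\section{Computation of relative velocities}
\label{sec3}

\subsection{Intrinsic expressions}

Identify the tangent spaces along $\alpha(t)=\exp_p(tw)$ by parallel transport, and let $\mathcal{R}(t)y=R(y,\frac{d\alpha}{dt})\frac{d\alpha}{dt}$ be the tidal operator. Let $Y_1,Y_2$ be the endomorphisms of $T_p\mathcal{M}$ that solve $d^2Y/dt^2+\mathcal{R}Y=0$ with initial values $(Y,dY/dt)=(\Id,0)$ and $(0,\Id)$ respectively. If $q$ is not conjugate to $p$ along $\alpha$, we define
\[
P:=Y_2(1)^{-1},\qquad H:=PY_1(1).
\]
These operators involve only the tidal operator along one geodesic. As $g(\mathcal{R}y,w)=0$ for all $y$, they satisfy
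\begin{equation}
\label{eqgauss}
g(Py,w)=g(Hy,w)=g(y,w).
\end{equation}

\begin{proposition}
\label{propformula}
Suppose that $q$ is not conjugate to $p$ along $\alpha$. For lightlike simultaneity,
\begin{equation}
\label{eqast}
v_{\mathrm{ast}}=\frac{\pi P(u+v_{\mathrm{spec}})}{1+g(v_{\mathrm{spec}},n)}-\pi Hu+ra .
\end{equation}
For spacelike simultaneity, if $\beta'$ is transversal at $q$ to the Fermi slice $\exp_pu^\bot$,
\begin{equation}
\label{eqfermi}
v_{\mathrm{Fermi}}=\frac{g(s,a)-g(Hu,u)}{-g(P(u+v_{\mathrm{kin}}),u)}\,\pi P(u+v_{\mathrm{kin}})-\pi Hu .
\end{equation}
\end{proposition}

\begin{proof}
The geodesics $t\mapsto\exp(tW(\tau))$ produce a Jacobi field along $\alpha$ with initial value $u$, initial derivative $\nabla_UW$ and final value $\dot\tau'u'$. Writing $\dot\tau'\,\tau_{qp}u'=\lambda(u+v)$, we get $\lambda(u+v)=Y_1(1)u+Y_2(1)\nabla_UW$, that is,
\begin{equation}
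\label{eqdw}
\nabla_UW=\lambda P(u+v)-Hu .
\end{equation}
In the lightlike case $g(\nabla_UW,w)=0$ and $w=r(n-u)$, so \eqref{eqgauss} gives $\lambda(1+g(v,n))=1$. Moreover $\pi\nabla_US_{\mathrm{obs}}=\pi\nabla_UW+ra$, and \eqref{eqast} follows. In the spacelike case $g(\nabla_UW,u)=-g(s,a)$. The tangent space of the slice at $q$ is $Y_2(1)u^\bot$, so transversality means $g(P(u+v),u)\neq0$. Thus \eqref{eqdw} can be solved for $\lambda$, which gives \eqref{eqfermi}.
\end{proof}

\begin{remark}
In Minkowski spacetime $P=H=\Id$, and we recover \cite[Propositions 3.1 and 3.2]{Bolos12}. Proposition \ref{propformula} answers the question of \cite{Bolos12}, but its method is classical. The operators $H$ and $-P\tau_{qp}$ are second derivatives of the world function \cite{Synge60,PPV11}, and the part of \eqref{eqast} orthogonal to $n$ is the position drift formula of \cite{KK18}.
\end{remark}

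\subsection{The drifts}

We now fix a position $rn$, within a Fermi or optical radius, and let the test particle vary.

\begin{proposition}
\label{proprange}
In the notation \eqref{eqvel}, the Fermi velocities of the test particles at $rn$ fill the solid ellipsoid
\[
\dot r^2+\gamma(\omega-b,\omega-b)<F\qquad(\epsilon=0),
\]
and their astrometric velocities fill the solid paraboloid
\[
2\dot r+\gamma(\omega-b,\omega-b)<F\qquad(\epsilon=1).
\]
\end{proposition}

\begin{proof}
The level sets of $\tau$ are spacelike or lightlike. So every timelike direction is spanned by a unique vector $\partial_\tau+\dot r\partial_r+\omega$. By \eqref{eqmetric}, the inequalities say that this vector is timelike.
\end{proof}

The ellipsoid has center $rb$, and the paraboloid has axis $rb+\mathbb{R}n$. We call $b$ the \textit{Fermi drift} if $\epsilon=0$ and the \textit{astrometric drift} if $\epsilon=1$. The latter is the limiting proper motion of the test particles that recede fastest, so it is defined by astrometric velocities alone. The next result relates the drifts to the other two velocities.

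\begin{proposition}
\label{proprest}
Fix a direction $n$, and consider the test particles at $rn$, $0<r\leq\rho$.
\begin{itemize}
\item The Fermi drift vanishes for all these $r$ if and only if all the particles with $v_{\mathrm{kin}}=0$ have $v_{\mathrm{Fermi}}=0$.
\item The astrometric drift is independent of $r$ if and only if all the particles with $v_{\mathrm{spec}}$ parallel to $n$ have the proper motion $a-g(a,n)n$ of special relativity.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Pi$ be the parallel transport of the plane spanned by $u$ and $n$, and let $b_0=b|_{r=0}$. By \eqref{eqinit} and \eqref{eqvertex}, the Jacobi field $J=\partial_\tau+b_0^A\partial_A$ has initial data $u$ and $g(a,n)(u-\epsilon n)$, both in $\Pi$. In each item, the second condition says that $J$ and $\partial_r$ span $\Pi$ for all $r$. By \eqref{eqmetric}, the first one says that $g(J,\partial_A)=0$ for all $r$.

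If $J$ and $\partial_r$ span $\Pi$, the Jacobi equation shows that $\Pi$ is invariant under the tidal operator. This operator is self-adjoint, so $\Pi^\bot$ is invariant too. Hence $\partial_A$ stays in $\Pi^\bot$, and $g(J,\partial_A)=0$.

Conversely, let $g(J,\partial_A)=0$. The Wronskian $g(\nabla_rJ,\partial_A)-g(J,\nabla_r\partial_A)$ is constant and vanishes at $r=0$, so $g(\nabla_rJ,\partial_A)=0$. The plane orthogonal to the $\partial_A$, which is spanned by $J$ and $\partial_r$, is therefore parallel, and it equals $\Pi$.
\end{proof}

\section{Determination without the metric}
\label{sec4}

Let $\|\cdot\|_0$ and $\|\cdot\|_{-1}$ be the $L^2$ and $H^{-1}$ norms of tensors on the round sphere. The letter $C$ denotes constants independent of $r\in[0,\rho]$. We use the following form of Hopf's argument on quadratic differentials \cite{Hopf}. Estimates of this kind are a standard tool for bounding the shear through the Codazzi equation \cite{CK93}; here they are applied to the difference of two solutions.

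\begin{lemma}
\label{lemsphere}
Let $\sigma$ be a smooth Riemannian metric and $Z$ a smooth vector field on $S^2$. Every smooth symmetric 2-tensor $T$ satisfies
\begin{equation}
\label{eqlemma}
\|T\|_0\leq C\big(\|\dv_\sigma T+T(Z,\cdot)\|_{-1}+\|\tr_\sigma T\|_0\big).
\end{equation}
One constant serves for all pairs $(\sigma,Z)$ in a set that is compact in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Put $LT=\dv_\sigma T+T(Z,\cdot)$, and suppose first that $T$ is traceless. In an isothermal coordinate $z$, with $\sigma=e^{2\phi}|dz|^2$ and $T=t\,dz^2+\bar t\,d\bar z^2$,
\[
(LT)(\partial_z)=2e^{-2\phi}\,\partial_{\bar z}t+Z^zt .
\]
So $L$ is elliptic on traceless tensors. If $LT=0$, solve $\partial_{\bar z}j=\frac12e^{2\phi}Z^z$ locally; then $e^jt$ is holomorphic. Hence either $T=0$, or the zeros of $t\,dz^2$ are isolated and have positive index. The second case is impossible, because the square of the canonical bundle of $S^2$ has degree $-4$.

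Thus $L$ is injective. By Rellich's theorem, the last term can be dropped from the elliptic estimate $\|T\|_0\leq C(\|LT\|_{-1}+\|T\|_{-1})$. For general $T$, apply this to the traceless part and use $\|L(f\sigma)\|_{-1}\leq C\|f\|_0$.

Finally, $(L,\tr_\sigma):L^2\to H^{-1}\times L^2$ depends continuously on $(\sigma,Z)$ in operator norm. So \eqref{eqlemma} holds with constant $2C$ near each pair, and compactness gives a uniform constant.
\end{proof}

\subsection{Spacelike simultaneity}
\label{sec4.1}

The Fermi slice is a ball with metric $h=dr^2+\gamma$, unit normal $\nu=(\partial_\tau+b)/N$ and second fundamental form
\begin{equation}
\label{eqK}
K=\frac1{2N}(\partial_\tau h+\mathcal{L}_bh).
\end{equation}
The ellipsoids at one instant give $N$, $b$ and $h$, but $K$ contains a time derivative. It turns out to be determined as well.

\begin{proposition}
\label{propfermi}
Let $\rho$ be a Fermi radius for two observers, at $p$ and $\tilde p$. Suppose that their ellipsoids of Fermi velocities agree at every position with $0<r\leq\rho$, and that the 1-forms $\Ric(\nu,\cdot)$ on the two slices agree. Then $h=\tilde h$ and $K=\tilde K$.

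If both spacetimes are Einstein, the hypothesis on $\Ric$ is automatic, $\Lambda=\tilde\Lambda$, and the open slices $r<\rho$ have isometric neighborhoods for the pulled-back metrics.
\end{proposition}

\begin{proof}
By Proposition \ref{proprange}, $N$, $b$ and $\gamma$ agree. By \eqref{eqK},
\begin{equation}
\label{eqKr}
K(\partial_r,\partial_r)=0,\qquad K(\partial_r,\partial_A)=\frac1{2N}\gamma_{AB}\,\partial_rb^B .
\end{equation}
Together with the Codazzi equation $\dv_hK-d\tr_hK=\Ric(\nu,\cdot)$, this shows that $Q=K-\tilde K$ is a smooth symmetric tensor on the ball with
\begin{equation}
\label{eqQ}
Q(\partial_r,\cdot)=0,\qquad \dv_hQ=d\tr_hQ .
\end{equation}

We prove that \eqref{eqQ} forces $Q=0$. Let $f=\tr_hQ$, and regard $T=r^{-2}Q$ as a bounded family of tensors on $S^2$, with $\tr_\sigma T=f$. The tangential part of \eqref{eqQ} is $\dv_\sigma T=df$, where $d$ now acts on $S^2$. Lemma \ref{lemsphere} gives $\|T\|_0\leq C\|f\|_0$. The radial part is $\partial_rf=-\langle Q,\frac12\partial_r\gamma\rangle_\gamma$, or equivalently
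\[
\partial_r(rf)=-\tfrac r2\langle T,\partial_r\sigma\rangle_\sigma .
\]
Since $f$ is bounded,
\[
r\|f(r)\|_0\leq C\int_0^rt\,\|f(t)\|_0\,dt .
\]
Gronwall's inequality gives $f=0$, and then $T=0$.

In the Einstein case $\Ric(\nu,\cdot)$ vanishes on the slice, and the Gauss equation gives $2\Lambda=\Scal_h+(\tr_hK)^2-|K|^2$. The last claim is then local uniqueness for the Cauchy problem: two solutions of $\Ric=\Lambda g$ that induce the same $(h,K)$ on a spacelike hypersurface are isometric near it \cite[Chapter 14]{Ringstrom}.
\end{proof}

In special relativity, $v_{\mathrm{Fermi}}=0$ is equivalent to $v_{\mathrm{kin}}=0$. By Proposition \ref{proprest}, this property persists exactly when the Fermi drift vanishes. We can now find all the observers in Einstein spacetimes that have it.

\begin{proposition}
\label{propstatic}
Let $\mathcal{M}$ be Einstein, and let $\rho$ be a Fermi radius for all $\tau$ in an open interval $I$. If the Fermi drift vanishes for $\tau\in I$, $r<\rho$, then in this region
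\begin{equation}
\label{eqstatic}
g=-N^2d\tau^2+h,\qquad \partial_\tau h=0 .
\end{equation}
Moreover, let $d$ be the dimension of the affine span of the accelerations $a(\tau)\in\mathbb{R}^3$, $\tau\in I$.
\begin{itemize}
\item[(i)] If $d=0$, the region is static and $\beta$ is a static observer.
\item[(ii)] If $d=1$, the region is locally a warped product with a Riemannian surface as base and a Lorentzian surface of constant curvature as fiber, and $\beta$ lies in a fiber.
\item[(iii)] If $d\geq2$, the region has constant curvature.
\end{itemize}
Conversely, the Fermi drift vanishes near any static observer, any observer in a fiber of such a warped product, and any observer in a spacetime of constant curvature.
\end{proposition}

\begin{proof}
If $b=0$, then \eqref{eqKr} and the Codazzi equation show that $Q=K$ satisfies \eqref{eqQ}. Hence $K=0$, which is \eqref{eqstatic}. The remaining Einstein equations give
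\begin{equation}
\label{eqpot}
\Hess_hN=NE,\qquad E:=\Ric_h-\Lambda h,\qquad \Scal_h=2\Lambda ,
\end{equation}
for each $\tau$. The first equation is a linear ordinary differential system along any curve, so a solution is determined by its value and gradient at any one point. At the origin these are $1$ and $a(\tau)$. The positive functions $N(\tau,\cdot)$ therefore span an affine space of dimension $d$. This proves (i).

Let $d=1$. Take two different functions $N_0,N_1$ of the family and put $\eta=N_1/N_0$. The field $X=N_0\nabla N_1-N_1\nabla N_0=N_0^2\nabla\eta$ has no zeros, since otherwise $N_1$ would be a multiple of $N_0$. By \eqref{eqpot} it is a Killing field, and it is orthogonal to the level sets of $\eta$. So locally $X=\partial_\varphi$ and $h=h_2+\Omega^2d\varphi^2$, where $h_2$ and $\Omega$ are defined on a surface.

From $\Omega^2d\varphi=N_0^2d\eta$ we see that $\eta$ and $N_0/\Omega$ depend only on $\varphi$. As $N(\tau,\cdot)$ is a combination of $N_0$ and $N_1$, we get $N=\Omega\,\mu(\tau,\varphi)$ and
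\[
g=h_2+\Omega^2(-\mu^2d\tau^2+d\varphi^2).
\]
The $\varphi\varphi$ component of \eqref{eqpot} is $\mu^{-1}\partial_\varphi^2\mu=E(X,X)-\|\nabla\Omega\|^2$. The left side depends only on $(\tau,\varphi)$ and the right side only on the base point, so both are constant. This constant is minus the curvature of the fiber, and (ii) follows.

Let $d\geq2$, and take linearly independent functions $N_0,N_1,N_2$ of the family. Their 1-jets are independent everywhere, so $\xi_i=\nabla\log(N_i/N_0)$, $i=1,2$, are independent at each point. Differentiating \eqref{eqpot}, dividing by $N$, and subtracting the results for $N_i$ and $N_0$, we obtain
\[
R^h(X,Y)\xi_i=h(X,\xi_i)EY-h(Y,\xi_i)EX .
\]
For an orthonormal basis $e=\xi_i/\|\xi_i\|,Y,Y'$ this gives $R^h(e,Y)e=EY$. So $E(Y,e)=0$, and the plane of $e$ and $Y$ has sectional curvature $\Lambda-\Ric_h(Y,Y)$. In dimension three that curvature also equals $\frac12\Scal_h-\Ric_h(Y',Y')$. Hence $\Ric_h(Y,Y)=\Ric_h(Y',Y')$ for every such basis, and $\xi_i^\bot$ lies in an eigenspace of $\Ric_h$. The two planes $\xi_i^\bot$ meet in a line and span the tangent space, so $\Ric_h=\frac23\Lambda h$. Then $h$ has curvature $\Lambda/3$ and $\Hess_hN=-\frac13\Lambda Nh$. With $K=0$, this says that $g$ has curvature $\Lambda/3$.

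For the converse, in the first two cases the metric near $\beta$ has the form \eqref{eqstatic}, with $\beta$ at a fixed point of space; in the second case, use Fermi coordinates of $\beta$ inside the fiber. The slices are then totally geodesic, and the spatial coordinate vectors are Fermi-Walker transported along $\beta$. So normal coordinates of $h$ are Fermi coordinates, and $b=0$. In constant curvature, the Jacobi field $\partial_\tau$ stays proportional to the parallel transport of $u$, and Proposition \ref{proprest} applies.
\end{proof}

\begin{remark}
The main step is \eqref{eqstatic}, which resembles Birkhoff's theorem but assumes no symmetry. Once it is known, (ii) and (iii) follow the known theory of metrics with several static potentials \cite{Tod00,GO09,HPW11}; we have included the argument for completeness. Case (ii) occurs in the vacuum metric $(1-2M/x)\,dy^2+(1-2M/x)^{-1}dx^2+x^2g_{\mathrm{dS}}$, $x>2M>0$, where $g_{\mathrm{dS}}$ is the two-dimensional de Sitter metric of curvature $1$.
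\end{remark}

\subsection{Lightlike simultaneity}
\label{sec4.2}

In this section $\epsilon=1$. The vectors
\[
k:=\partial_r,\qquad m:=\partial_\tau+b+\tfrac12F\,\partial_r
\]
are lightlike and orthogonal to the $\partial_A$, with $g(k,m)=1$. Define
\[
\chi_{AB}:=g(\nabla_Ak,\partial_B)=\tfrac12\partial_r\gamma_{AB},\qquad
\psi_{AB}:=g(\nabla_Am,\partial_B),\qquad \zeta_A:=g(\nabla_Ak,m).
\]
Indices are raised with $\gamma$, whose connection is $D$ and whose Gaussian curvature is $\mathcal{K}$. Since $k$ is the gradient of $\tau$, the tensor $\nabla k$ is symmetric. Using also $[k,m]=\partial_rb+\frac12(\partial_rF)k$, we find
\begin{equation}
\label{eqzeta}
\zeta_A=-\tfrac12\gamma_{AB}\,\partial_rb^B
\end{equation}
and
\begin{equation}
\label{eqconn}
\begin{aligned}
\nabla_kk&=0,& \nabla_k\partial_A=\nabla_Ak&=\chi_A{}^B\partial_B+\zeta_Ak,\\
\nabla_km&=-\zeta^A\partial_A,& \nabla_Am&=\psi_A{}^B\partial_B-\zeta_Am,\\
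\nabla_mk&=\zeta^A\partial_A-\tfrac12(\partial_rF)k,\quad& \nabla_A\partial_B&=D_A\partial_B-\psi_{AB}k-\chi_{AB}m .
\end{aligned}
\end{equation}
Inserting \eqref{eqconn} in the definition of $R$ gives
\begin{gather*}
R(k,\partial_A,k,m)=\partial_r\zeta_A+\chi_A{}^B\zeta_B,\qquad R(k,m,k,m)=3|\zeta|^2-\tfrac12\partial_r^2F,\\
\gamma^{BC}R(\partial_B,\partial_A,k,\partial_C)=D^B\chi_{BA}-\partial_A\tr\chi+\zeta_A\tr\chi-\chi_A{}^B\zeta_B,\\
M_{AB}:=R(k,\partial_A,m,\partial_B)=\partial_r\psi_{AB}-\psi_A{}^C\chi_{CB}+\zeta_A\zeta_B+D_A\zeta_B .
\end{gather*}
With the Raychaudhuri equation and the Gauss equation of the spheres, we arrive at the usual null structure equations (cf.\ \cite{CK93,CP12}):
\begin{align}
\Ric(k,k)&=-\partial_r\tr\chi-|\chi|^2,\label{eqR1}\\
\Ric(k,\partial_A)&=D^B\chi_{BA}-\partial_A\tr\chi+\partial_r\zeta_A+\zeta_A\tr\chi,\label{eqR2}\\
\Ric(\partial_A,\partial_B)&=\big(\mathcal{K}-\tr\chi\tr\psi+\langle\chi,\psi\rangle\big)\gamma_{AB}-M_{AB}-M_{BA},\label{eqR3}\\
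\Ric(k,m)&=-\tr M+3|\zeta|^2-\tfrac12\partial_r^2F .\label{eqR4}
\end{align}
In the characteristic Cauchy problem, \eqref{eqR2} is integrated along each ray to obtain $\zeta$ from $\gamma$. We use it in reverse, as an elliptic equation for $\partial_r\gamma$ on each sphere.

\begin{proposition}
\label{propmain}
Let $\rho$ be an optical radius for two observers, at $p$ and $\tilde p$, and suppose that their astrometric drifts at these events agree for $0<r\leq\rho$. Then $a=\tilde a$. Moreover, on the two past light cones up to affine distance $\rho$:
\begin{itemize}
\item[(i)] If $\Ric(k,k)$ and $\Ric(k,\partial_A)$ agree, then $\gamma=\tilde\gamma$.
\item[(ii)] If, in addition, $\Ric(\partial_A,\partial_B)$ and $\Ric(k,m)$ agree, then all the components of the metrics \eqref{eqmetric} agree. Test particles with the same $s_{\mathrm{obs}}$ and the same $v_{\mathrm{spec}}$ then have the same $v_{\mathrm{ast}}$.
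\end{itemize}
In particular, in an Einstein spacetime, $v_{\mathrm{ast}}$ is completely determined by $s_{\mathrm{obs}}$, $v_{\mathrm{spec}}$, $\Lambda$ and the astrometric drift at the event of observation.
\end{proposition}

\begin{proof}
The equality $a=\tilde a$ follows from \eqref{eqvertex}.

\textit{Step 1: the metric $\gamma$.} Put $\kappa=\frac12\partial_r\sigma$, $f=\tr_\sigma\kappa$ and $c=\partial_rb$, which are smooth on $[0,\rho]\times S^2$. Then $\chi=r\sigma+r^2\kappa$ and $\tr\chi=2/r+f$. By \eqref{eqzeta}, equations \eqref{eqR1} and \eqref{eqR2} become
\begin{gather}
\partial_r(r^2f)=-r^2\big(|\kappa|_\sigma^2+\Ric(k,k)\big),\label{eqS1}\\
\dv_\sigma\kappa-r^2\kappa(c,\cdot)=df+\sigma\big(2rc+\tfrac12r^2(fc+\partial_rc),\,\cdot\,\big)+\Ric(k,\cdot),\label{eqS2}
\end{gather}
the second being an equation for 1-forms on $S^2$. The same equations hold for $\tilde\sigma$, with the same $c$ and the same Ricci terms. Let
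\[
\delta\sigma=\sigma-\tilde\sigma,\qquad \delta f=f-\tilde f,\qquad T=\kappa-\tilde\kappa,\qquad \mathcal{E}(r)=\|\delta\sigma\|_0+\|\delta f\|_0 .
\]
Subtracting the two versions of \eqref{eqS2}, we get
\begin{equation}
\label{eqdiff}
\begin{aligned}
\dv_\sigma T-r^2T(c,\cdot)={}&d(\delta f)-(\dv_\sigma-\dv_{\tilde\sigma})\tilde\kappa+\tfrac12r^2\,\delta f\,\sigma(c,\cdot)\\
&+\delta\sigma\big(2rc+\tfrac12r^2(\tilde fc+\partial_rc),\,\cdot\,\big).
\end{aligned}
\end{equation}
We have $\sigma^{-1}-\tilde\sigma^{-1}=-\sigma^{-1}(\delta\sigma)\tilde\sigma^{-1}$, and the difference of the two connections is linear in the first $\tilde\sigma$-covariant derivative of $\delta\sigma$. So the right side of \eqref{eqdiff} is a first order linear differential operator on $S^2$ applied to $(\delta\sigma,\delta f)$, with coefficients smooth on $[0,\rho]\times S^2$. Its $H^{-1}$ norm is therefore at most $C\mathcal{E}$. Also $\tr_\sigma T=\delta f-(\tr_\sigma-\tr_{\tilde\sigma})\tilde\kappa$ has $L^2$ norm at most $C\mathcal{E}$. Lemma \ref{lemsphere}, for the compact family $(\sigma,-r^2c)$, $0\leq r\leq\rho$, gives
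\begin{equation}
\label{eqT}
\|T(r)\|_0\leq C\mathcal{E}(r).
\end{equation}

Next, $\big||\kappa|_\sigma^2-|\tilde\kappa|_{\tilde\sigma}^2\big|\leq C(|T|+|\delta\sigma|)$ pointwise. Integrating the difference of the equations \eqref{eqS1} from $r=0$ and using \eqref{eqT}, we obtain
\[
\|\delta f(r)\|_0\leq C\int_0^r\frac{t^2}{r^2}\,\mathcal{E}(t)\,dt .
\]
Since $\delta\sigma(0)=0$ and $\partial_r\delta\sigma=2T$, we also have $\|\delta\sigma(r)\|_0\leq C\int_0^r\mathcal{E}$. Thus $\mathcal{E}(r)\leq C\int_0^r\mathcal{E}$, and $\mathcal{E}=0$ by Gronwall's inequality. This proves (i).

\textit{Step 2: the tensor $\psi$.} Now $\gamma$, $\chi$, $\zeta$ and $\mathcal{K}$ agree. From
\[
\psi=\tfrac12\big(\partial_\tau\gamma+\mathcal{L}_b\gamma+\tfrac12F\,\partial_r\gamma\big)
\]
and \eqref{eqvertex} we get $\gamma^{-1}\psi=\frac1{2r}\Id+O(1)$. Hence the endomorphism $V=r\gamma^{-1}(\psi-\tilde\psi)$ tends to $0$ as $r\to0$. Regard $\chi$ as an endomorphism too. The difference of the equations \eqref{eqR3} is
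\[
2\partial_rV-\tfrac2rV+3\chi V-V\chi+\big(\tr\chi\tr V-\tr(\chi V)\big)\Id=0 .
\]
Since $\chi=\frac1r\Id+O(1)$, this reads
\[
\partial_rV+\frac{\tr V}{2r}\Id=O(|V|),
\]
where $|V|$ is the pointwise norm of the round metric. The singular term has a favorable sign:
\[
\partial_r|V|^2\leq-\frac{(\tr V)^2}{r}+C|V|^2\leq C|V|^2 .
\]
Therefore $V=0$ and $\psi=\tilde\psi$.

\textit{Step 3: the function $F$.} By Step 2, $M=\tilde M$, and \eqref{eqR4} gives $\partial_r^2F=\partial_r^2\tilde F$. The initial values \eqref{eqvertex} agree because $a=\tilde a$. So $F=\tilde F$.

\textit{Step 4: the velocities.} The frame $(k,m,\partial_A/r)$ extends smoothly to $r=0$, where it equals $(n-u,\frac12(n+u),\partial_An)$. By \eqref{eqzeta} and \eqref{eqconn}, parallel transport along the ray in this frame involves only $\gamma$ and $b$. So $v_{\mathrm{spec}}$ gives the same components of $u'$ in both spacetimes. As $b$ and $F$ agree, the coordinate components of $u'$ agree too, and then so do the velocities \eqref{eqvel}. This proves (ii).

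Finally, in Einstein spacetimes with the same $\Lambda$, the components in (i) vanish, and those in (ii) are $\Lambda\gamma_{AB}$ and $\Lambda$, which agree by (i).
\end{proof}

\begin{remark}
The recovery of $\gamma$ is stable. For two Einstein spacetimes with different drifts, \eqref{eqdiff} acquires terms bounded in $L^2$ by a constant times $B(r):=\|c-\tilde c\|_0+\|\partial_rc-\partial_r\tilde c\|_0$. Then \eqref{eqT} becomes $\|T\|_0\leq C(\mathcal{E}+B)$, and the rest of Step 1 gives $\mathcal{E}(r)\leq C\int_0^rB$. By Lemma \ref{lemsphere}, $C$ is uniform when the pairs $(\sigma,b)$ range over a bounded subset of $C^\infty([0,\rho]\times S^2)$ on which $\sigma$ is uniformly positive.
\end{remark}

\begin{corollary}
\label{corrigid}
Let $\mathcal{M}$ be Einstein, and let $\rho$ be an optical radius for all $\tau$ in an open interval $I$.
\begin{itemize}
\item[(i)] The constant $\Lambda$ and the astrometric drift determine the pulled-back metric on the whole observed region $\tau\in I$, $0<r\leq\rho$.
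\item[(ii)] If the astrometric drift at one event $p$ is independent of $r$, then every test particle observed at $p$ with $r\leq\rho$ satisfies
\begin{equation}
\label{eqconst}
v_{\mathrm{ast}}=\frac{v_{\mathrm{spec}}}{1+g(v_{\mathrm{spec}},n)}+ra-\frac\Lambda6r^2n .
\end{equation}
\item[(iii)] The astrometric drift is independent of $r$ for all $\tau\in I$ if and only if the observed region has constant curvature.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Proposition \ref{propmain} to each light cone.

In constant curvature $\Lambda/3$ we have $R(y,k)k=-\frac\Lambda3g(y,k)k$. In a parallel frame, the Jacobi fields \eqref{eqinit} are
\[
\partial_A=r\,\partial_An,\qquad \partial_\tau=u+r\big(g(a,n)u-a\big)+\tfrac\Lambda6r^2k .
\]
So there are no conjugate points and $b=a-g(a,n)n$ for all $r$. Likewise $Py=y-\frac\Lambda{18}g(y,w)w$ and $Hy=y+\frac\Lambda9g(y,w)w$, which turn \eqref{eqast} into \eqref{eqconst}.

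Now let the drift of $\beta$ be independent of $r$, at one event or at all of them. By \eqref{eqvertex} it equals $a-g(a,n)n$ there. This is the drift of an observer with the same acceleration $a(\tau)$ in the complete spacetime of constant curvature $\Lambda/3$. Comparing with that observer, Proposition \ref{propmain} gives (ii), and part (i) gives the remaining implication of (iii).
\end{proof}

\section{Concluding remarks}
\label{sec5}

At each observed event, the paraboloid of astrometric velocities has six parameters: two in $b$, three in $\gamma$ and one in $F$. Proposition \ref{propmain} shows that, in an Einstein spacetime with given $\Lambda$, the first two determine the other four when they are known on the cone. This count matches the two functions in the conformal class of $\gamma$, which are the usual free data of the gravitational field on a light cone \cite{CCM11,CP12}. In vacuum, the geometric uniqueness theorem of \cite[Section 13]{CCM11} says that the degenerate metric of the cone fixes a smooth spacetime inside the cone, near the vertex. The drift at a single event therefore does the same.

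The hypothesis on the Ricci tensor cannot be dropped. By isotropy, both drifts vanish for a comoving observer in every Robertson-Walker spacetime, although the relative velocities depend on the scale factor \cite{BK12}.

The dimension is also essential for Proposition \ref{propmain}. Let $h$ be a Ricci-flat, non-flat Riemannian metric in dimension four, such as the Eguchi-Hanson metric, and consider an observer at rest in the five-dimensional vacuum spacetime $-dt^2+h$. In geodesic polar coordinates $h=dr^2+\gamma$, and with $\tau=t+r$ the optical metric is $-d\tau^2+2\,d\tau\,dr+\gamma$. So $b=0$ and $F=1$ as in Minkowski spacetime, but $\gamma$ is different. The reason is that Lemma \ref{lemsphere} fails on $S^3$, which carries nonzero traceless, divergence-free symmetric tensors.

The drift is an idealized datum, like those of \cite{Ellis85}, and our results concern uniqueness. We have not characterized the vector fields that occur as drifts. Moreover, Lemma \ref{lemsphere} needs complete spheres, so the argument stops at the first conjugate point. Whether the drift continues to determine the metric beyond the caustics of the light cone remains open.

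\end{document}
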